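\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem*{deff}{Definition}
\newtheorem*{remm}{Remark}

\begin{document}

\title{A short proof of a theorem on strongly base-two groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, let $\alpha(G)$ count the conjugacy classes of core-free subgroups whose coset action has base size at least $3$. The main theorem of Burness and Guralnick on this invariant determines when $\alpha(G) \leqslant 1$ for groups with trivial Frattini subgroup and trivial layer, provided that the largest dimension of a cyclic submodule of the Fitting subgroup is not $2$. We give a short proof based on linear algebra, in which a single argument verifies all five families of groups with $\alpha(G)=1$. We also show that one congruence in the original statement must be deleted.
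\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group and let $H$ be a core-free subgroup, so that $G$ acts faithfully on the cosets of $H$. The \emph{base size} $b(G,H)$ of this action is the least number of conjugates of $H$ with trivial intersection. Base sizes have a long history, which is surveyed in \cite{BC}. Much recent work follows a programme of Saxl and concerns the primitive actions with $b(G,H)=2$. In \cite{BG}, Burness and Guralnick consider all the faithful transitive actions of a group at once.

\begin{deff}
Call a subgroup $H$ of $G$ \emph{bad} if it is core-free and $b(G,H) \geqs 3$, and write $\alpha(G)$ for the number of conjugacy classes of bad subgroups. The group $G$ is \emph{strongly base-two} if $\alpha(G) \leqs 1$.
\end{deff}

They study the groups with Frattini subgroup $\Phi(G)=1$. When the layer $E(G)$ is nontrivial, they reduce the problem to simple groups and appeal to the classification. The result that they present as their main one, \cite[Theorem 4]{BG}, concerns the case $E(G)=1$, and it is the subject of this paper.

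So suppose that $\Phi(G)=E(G)=1$, and put $F=F(G)$. By theorems of Gasch\"utz (see \cite[III.4.4, III.4.5]{Hup}), $F$ is a direct product of abelian minimal normal subgroups and has a complement $L$ in $G$. Also $C_G(F)=F$, since $F$ is the generalized Fitting subgroup of $G$ (see \cite[(31.13)]{Asch}). Thus
\[
G=F{:}L,
\]
where $L$ acts faithfully on $F$ and each $O_p(G)$ is a semisimple $\Fp G$-module. Let $c(G)$ be the largest dimension of a cyclic submodule of $O_p(G)$, taken over all primes $p$. The following statement is \cite[Theorem 4]{BG}, with the conditions of \cite[Theorems 6.2 and 6.4]{BG} written out and with one correction, explained below.

\begin{theorem}\label{t:main}
Let $G=F{:}L$ be a finite group with $\Phi(G)=E(G)=1$, and set $d=c(G)$.
\begin{itemize}
\item[{\rm (i)}] If $d \geqs 5$, then $\alpha(G) \geqs 2$.
\item[{\rm (ii)}] If $d \in \{3,4\}$, then $\alpha(G) \geqs 1$. Equality holds if and only if there is a prime $p$ for which {\rm (A)}, {\rm (B)} and one of {\rm (C1)--(C5)} hold.
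\begin{itemize}
\item[{\rm (A)}] $F=P \times Q$, where $P=O_p(G)$ has order $p^d$, $Q=O_{p'}(G)$, and all subgroups of $Q$ are normal in $G$.
\item[{\rm (B)}] $L$ acts regularly on the set $X$ of core-free subgroups of index $p$ in $P$.
\item[{\rm (C1)}] $d=4$, $p=2$, $P$ is irreducible, $L=C_{15}$, and the subgroup of order $3$ in $L$ acts faithfully on $Q$.
\item[{\rm (C2)}] $d=4$, $p=2$, $P=A \times B$ for non-isomorphic irreducible submodules $A,B$ of order $4$, $L=C_3 \times C_3$, and $C_L(Q)$ lies in $C_L(A)$ or in $C_L(B)$.
\item[{\rm (C3)}] $d=3$, $P$ is irreducible, $L=C_{p^2+p+1}$ and $p \not\equiv 1 \pmod 3$.
\item[{\rm (C4)}] $d=3$, $P=A \times B$ for irreducible submodules $A,B$ of orders $p^2,p$, and no nontrivial element of $L$ is scalar on $A$ and trivial on $B \times Q$.
\item[{\rm (C5)}] $d=3$, $P=A \times B \times C$ for pairwise non-isomorphic submodules $A,B,C$ of order $p$, and, for each ordering of these, no nontrivial element of $L$ is scalar on $A \times B$ and trivial on $C \times Q$.
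\end{itemize}
\item[{\rm (iii)}] If $d=1$, then $\alpha(G)=0$.
\end{itemize}
Moreover, when equality holds in {\rm (ii)}, no nontrivial element of $L$ is scalar on $P$. In {\rm (C1)}, $|Q|$ has a prime divisor $r \equiv 1 \pmod 3$. In {\rm (C4)}, $L$ is primitive on $A$ and, if $p$ is odd, $|Q|$ has a prime divisor $r \equiv 1 \pmod 8$. In {\rm (C5)}, $p$ is odd and $|Q|$ has an odd prime divisor.
\end{theorem}

\begin{remm}
In \cite{BG} the assertions of the last paragraph are listed among the conditions. Since they follow from the other conditions, this makes no difference. However, \cite[Theorem 6.4(iii)(b)]{BG} also asserts that $p \equiv 3 \pmod 4$ in case (C4) when $p$ is odd. This clause is false, as Example \ref{e:p5} shows with $p=5$. It appears to be a slip in the statement, since it is not derived in the proof given there and it is not imposed in \cite[Remark 6.5]{BG}. We prove every other assertion of the original theorem.
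\end{remm}

The proof in \cite{BG} starts with a series of lemmas on configurations of minimal normal subgroups. It then uses an auxiliary classification \cite[Theorem 5.1]{BG}, which draws on the subgroup structure of $\GL_2(p)$. The five families are verified one at a time, with orbit computations in two cases and a cohomological reduction in two others.

Three observations allow us to dispense with these steps. First, if $\alpha(G)=1$ then $O_p(G)$ has at most one cyclic submodule of dimension at least $3$, and this replaces the configuration lemmas. Second, condition (B) forbids common eigenvalues on the irreducible summands of $P$, and this replaces the auxiliary classification. Third, an abelian group of affine maps fixes a point as soon as one of its elements has a unique fixed point, and this gives one proof of sufficiency for all the families.

We retain several ideas from \cite{BG}: the counting bound in Lemma \ref{l:basic}(ii), the regular action on core-free hyperplanes, the exchange of isomorphic summands in Proposition \ref{p:red}, the bad subgroups of the form $DY$ in Lemma \ref{l:obs}, and the use of elements of order $2$ and $3$ to restrict $p$. Everything we need is proved here. Lemma \ref{l:cyc} is classical, and is familiar from Gasch\"utz's criterion for a faithful irreducible representation (see \cite[Section 3]{Sz}). Lemma \ref{l:aff} is an elementary relative of \cite[Lemma 3.10(i)]{BG} and of Zenkov's theorem \cite{Zen} on intersections of abelian subgroups.

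\medskip

\noindent\textbf{Organization.} Section \ref{s:lem} contains four preliminary lemmas. The conditions in Theorem \ref{t:main}(ii) are shown to be necessary in Section \ref{s:nec} and sufficient in Section \ref{s:suf}. We complete the proof and give the example in Section \ref{s:end}.

\medskip

\noindent\textbf{Notation.} From now on, $G=F{:}L$ is as above. A \emph{submodule} is a normal subgroup of $G$ contained in $F$, and \emph{core-free} always refers to $G$. In an elementary abelian $p$-group, a \emph{line} is a subgroup of order $p$ and a \emph{hyperplane} is a subgroup of index $p$. We write $C_n$ for a cyclic group of order $n$, and $n_2$ for the $2$-part of $n$.

\section{Preliminary lemmas}\label{s:lem}

Note that a core-free subgroup $H$ is bad precisely when $H \cap H^g \ne 1$ for all $g \in G$.

\begin{lem}\label{l:basic}
Let $H$ be a subgroup of $G$.
\begin{itemize}
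\item[{\rm (i)}] $H$ is core-free if and only if $H \cap F$ is core-free.
\item[{\rm (ii)}] If $H$ is core-free, $H \leqs N \trianglelefteq G$ and $|H|^2>|N|$, then $H$ is bad.
\item[{\rm (iii)}] If $\alpha(G)=1$ and $H$ is bad, then no core-free subgroup properly contains $H$.
\item[{\rm (iv)}] If $H \cap F=1$ and $v \in F$ satisfies $C_L(v)=1$, then $H \cap H^v=1$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) holds because $C_G(F)=F$, so that every minimal normal subgroup of $G$ lies in $F$. In (ii), $HH^g \subseteq N$ forces $H \cap H^g \ne 1$. In (iii), such a subgroup would be bad and not conjugate to $H$. In (iv), if $h \in H \cap H^v$ then $vhv^{-1}h^{-1} \in H \cap F=1$. Hence $h \in H \cap C_G(v)=H \cap F=1$.
\end{proof}

\begin{lem}\label{l:cyc}
Let $V \cong S_1^{m_1} \oplus \cdots \oplus S_k^{m_k}$ be a nontrivial submodule of $O_p(G)$, where the $S_i$ are irreducible and pairwise non-isomorphic. Then the following are equivalent.
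\begin{itemize}
\item[{\rm (i)}] $V$ is cyclic.
\item[{\rm (ii)}] For each $i$, $m_i$ is at most the dimension of $S_i$ over $\End_G(S_i)$.
\item[{\rm (iii)}] $V$ has a core-free hyperplane.
\end{itemize}
In particular, every submodule of a cyclic submodule is cyclic.
\end{lem}

\begin{proof}
The cyclic semisimple modules are the quotients of $\Fp G/\operatorname{rad}(\Fp G)$, so (i) and (ii) are equivalent by Wedderburn's theorem. Condition (ii) is unchanged by duality, so $V$ is cyclic if and only if $V^*$ is. Finally, for $0 \ne f \in V^*$, the core of $\ker f$ is the annihilator of the submodule generated by $f$. Thus $\ker f$ is core-free if and only if $f$ generates $V^*$.
\end{proof}

\begin{lem}\label{l:reg}
Suppose that $P=O_p(G)=P_1 \times \cdots \times P_k$, where the $P_i$ are pairwise non-isomorphic irreducible submodules, and that {\rm (B)} holds.
\begin{itemize}
\item[{\rm (i)}] $|L|=(p-1)^{-1}\prod_i(|P_i|-1)$, and $L$ is transitive on the hyperplanes of each $P_i$.
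\item[{\rm (ii)}] No nontrivial element of $L$ has an eigenvalue in $\Fp$ common to all the $P_i$. In particular, $N_L(D)=1$ for each line $D$ that projects nontrivially to every $P_i$.
\item[{\rm (iii)}] If $p$ is odd and $k=2$, then $L$ has a unique involution $t$. With suitable labelling, $t$ inverts $P_1$ and centralizes $P_2$, and $|L|_2$ divides $|P_1|-1$.
\end{itemize}
\end{lem}

\begin{proof}
The $P_i$ are the only irreducible submodules of $P$. So $X$ consists of the kernels of the functionals $f=f_1+\cdots+f_k$ with $0 \ne f_i \in P_i^*$ for all $i$, and (i) follows.

Suppose $x \in L$ has the eigenvalue $\lambda \in \Fp$ on every $P_i$. Then we can choose each $f_i \ne 0$ with $f_i(u^x)=\lambda f_i(u)$ for all $u \in P_i$. Now $x$ fixes $\ker f \in X$, so $x=1$. This proves (ii).

In (iii), $|L|$ is even by (i). By (ii), an involution must act on $P_1 \times P_2$ as $(-1,1)$ or $(1,-1)$. These cannot both occur, since their product $-1$ is excluded by (ii). So there is just one involution, say $t=(-1,1)$. Every nontrivial $2$-subgroup of $L$ contains $t$, so a Sylow $2$-subgroup acts semiregularly on the nontrivial elements of $P_1$.
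\end{proof}

\begin{lem}\label{l:aff}
Let $F=N \times W$, where $N$ and $W$ are submodules and $L'$ centralizes $W$. Let $H \leqs G$ with $H' \leqs N$, and let $w \in L$. Then $H \cap H^{wv}$ centralizes $W$ for some $v \in W$.
\end{lem}

\begin{proof}
Write $W=M_1 \times \cdots \times M_s$ with each $M_i$ irreducible. Since $G$ induces an abelian group on $M_i$ by conjugation, $C_{M_i}(g)$ is a submodule for every $g \in G$. It is therefore $1$ or $M_i$.

Let $G$ act on $M_i$ by affine maps: for $x \in L$ and $a \in F$, the element $xa$ sends $u$ to $u^xa_i$, where $a_i$ is the component of $a$ in $M_i$. Here $N$ acts trivially, so $H$ acts as an abelian group.

If $H$ centralizes $M_i$, put $v_i=1$. Otherwise, some $h \in H$ has $C_{M_i}(h)=1$. Its affine map then has a unique fixed point $o_i$, and all of $H$ must fix $o_i$. Since $M_i$ acts by translations, we may choose $v_i \in M_i$ so that $wv_i$ moves $o_i$.

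Put $v=v_1 \cdots v_s$ and let $g \in H \cap H^{wv}$. For each $i$ of the second kind, $g$ fixes both $o_i$ and its image under $wv$. These points are distinct, so $C_{M_i}(g) \ne 1$. Hence $g$ centralizes every $M_i$.
\end{proof}

We also note that if (A) holds, then $L$ acts by scalars on each Sylow subgroup of $Q$, and so $L'$ centralizes $Q$. If (B) holds, then $L$ is faithful on $P$.

\section{$c(G) \geqslant 3$: necessary conditions}\label{s:nec}

In this section we assume $d=c(G) \geqs 3$. Fix a prime $p$ such that $P=O_p(G)$ has a cyclic submodule $V$ of dimension $d$.

\begin{prop}\label{p:red}
We have $\alpha(G) \geqs 1$. If $\alpha(G)=1$, then $d \leqs 4$, $P$ is cyclic, no proper submodule of $P$ has dimension $3$, and {\rm (A)} and {\rm (B)} hold.
\end{prop}

\begin{proof}
Let $U$ be any core-free hyperplane of $V$; one exists by Lemma \ref{l:cyc}. Since $2(d-1)>d$, Lemma \ref{l:basic}(ii) shows that $U$ is bad. If $d \geqs 5$, then $2(d-2)>d$ and the hyperplanes of $U$ are bad too, so $\alpha(G) \geqs 2$.

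Now assume $\alpha(G)=1$. Then every bad subgroup is conjugate to $U$, and so has normal closure $V$. Every cyclic submodule of dimension at least $3$ is the normal closure of a bad hyperplane, by the argument just given. So $V$ is the only such submodule of $P$. In particular, no proper submodule of $V$ has dimension $3$.

Suppose $M$ is an irreducible submodule of $P$ not contained in $V$. If $M$ is not isomorphic to a submodule of $V$, then $V \times M$ is cyclic by Lemma \ref{l:cyc}. Otherwise $V=V_0 \times M_0$ with $M_0 \cong M$, and $V_0 \times M \cong V$ is cyclic. Both cases contradict the uniqueness of $V$, so $P=V$.

The members of $X$ are bad, and so they are conjugate under $L$. As $UN_L(U)$ is core-free, Lemma \ref{l:basic}(iii) gives $N_L(U)=1$. This proves (B).

Finally, let $Q$ be the Hall $p'$-subgroup of $F$. Since $O_{p'}(G) \leqs C_G(P)=F$, we have $Q=O_{p'}(G)$. If $R \leqs Q$ has prime order and is not normal in $G$, then $U \times R$ is core-free, contrary to Lemma \ref{l:basic}(iii). Every subgroup of $Q$ is generated by subgroups of prime order, so (A) follows.
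\end{proof}

For the rest of this section, assume $\alpha(G)=1$. Thus every bad subgroup lies in $P$.

\begin{lem}\label{l:obs}
The following hold.
\begin{itemize}
\item[{\rm (i)}] If $P=N \times N_0$ for submodules $N,N_0$ with $|N|=p^2$, then no nontrivial element of $L$ is scalar on $N$ and trivial on $N_0 \times Q$.
\item[{\rm (ii)}] If $|P|=16$, then $L$ has no normal subgroup of order $3$ that centralizes $Q$ and has no nontrivial fixed points on $P$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $y$ is such an element in (i), or generates such a subgroup in (ii), and put $Y=\la y \ra$. In (i), $Y$ is central in $L$, and we let $D$ be a core-free line of the cyclic module $N$. In (ii), put $N=P$ and $D=\la u,u^y \ra$, where $u$ generates $P$ as a module. Since $y^2+y+1=0$ on $P$, this $D$ is an irreducible $Y$-module of order $4$. It is not normal in $G$, because it contains $u$, so it is core-free.

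In both cases $Y \trianglelefteq L$ and $[F,Y] \leqs N$, so $NY \trianglelefteq G$. Moreover $DY$ is a core-free subgroup with $|DY|^2=|N||Y|^2>|NY|$. Hence $DY$ is a bad subgroup not contained in $P$, a contradiction.
\end{proof}

\begin{prop}\label{p:c3}
If $d=3$, then {\rm (C3)}, {\rm (C4)} or {\rm (C5)} holds.
\end{prop}

\begin{proof}
By Lemma \ref{l:cyc}, a repeated summand of $P$ would have dimension at least $2$, so there is none. If $P$ is reducible, then Lemma \ref{l:obs}(i) gives (C4) or (C5).

Suppose $P$ is irreducible, so that $|L|=p^2+p+1$ by Lemma \ref{l:reg}(i). If $p \equiv 1 \pmod 3$, then $L$ has an element of order $3$. This element is diagonalizable over $\Fp$, contrary to Lemma \ref{l:reg}(ii). So $p \not\equiv 1 \pmod 3$ and $|L|$ is coprime to $6p$. As $p \nmid |L|$, the module $P$ splits over $\overline{\mathbb{F}}_p$ into irreducible $L$-modules whose dimensions divide $|L|$ (see \cite[(3.11), (15.13)]{Is}). These dimensions are at most $3$, so they are all $1$. Thus $L$ is abelian, and it is cyclic by Schur's lemma.
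\end{proof}

\begin{prop}\label{p:c4}
If $d=4$, then {\rm (C1)} or {\rm (C2)} holds.
\end{prop}

\begin{proof}
Since $P$ has no submodule of dimension $3$, either $P$ is irreducible, or $P=A \times B$ with $A$ and $B$ irreducible of dimension $2$.

First suppose $A \cong B$. Then $\End_G(A)=\Fp$ by Lemma \ref{l:cyc}. Write $P=A \otimes T$, where $T$ is a trivial module of dimension $2$. The irreducible submodules are the $A \otimes t$ with $0 \ne t \in T$. Hence $X$ corresponds to the set of nondegenerate bilinear maps $A \times T \to \Fp$, taken up to scalars, and ${\rm PGL}(A)$ acts regularly on this set. By (B), we obtain $\GL(A)=Z \times L$, where $Z$ is the group of scalars. But $-1 \in Z \cap \GL(A)'=Z \cap L'=1$, so $p=2$ and $L=S_3$. Now $L'$ contradicts Lemma \ref{l:obs}(ii).

Thus $P$ has no repeated summand and Lemma \ref{l:reg} applies. It gives $|L|=(p+1)(p^2+1)$ if $P$ is irreducible, and $|L|=(p+1)(p^2-1)$ otherwise. Suppose $p$ is odd. In the first case $L$ contains an involution, contrary to Lemma \ref{l:reg}(ii). In the second, $|L|_2$ does not divide $p^2-1$, contrary to Lemma \ref{l:reg}(iii). Hence $p=2$.

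If $P$ is irreducible, then $L=C_{15}$, and its subgroup of order $3$ has no nontrivial fixed points on $P$. Otherwise $L$ is the subgroup $C_3 \times C_3$ of $\GL(A) \times \GL(B)$, and the same is true of its two subgroups of order $3$ other than $C_L(A)$ and $C_L(B)$. By Lemma \ref{l:obs}(ii), none of these subgroups centralizes $Q$. This gives (C1) and (C2), respectively.
\end{proof}

\section{$c(G) \geqslant 3$: sufficient conditions}\label{s:suf}

\begin{prop}\label{p:suf}
If {\rm (A)}, {\rm (B)} and one of {\rm (C1)--(C5)} hold, then $\alpha(G)=1$.
\end{prop}

\begin{proof}
In each case $P=P_1 \times \cdots \times P_k$ is as in Lemma \ref{l:reg}, so $|L|$ is coprime to $p$. Also $L$ is abelian, except possibly in (C4). The members of $X$ form one class of bad subgroups. Let $H \notin X$ be core-free; we must show that $H$ is not bad.

Put $D=H \cap F$. Then $D \leqs P$ by (A), and the image of $H$ in $L \cong G/F$ lies in $N_L(D)$. If $D \in X$, then $H=D$ by (B), which we have excluded. If $D=1$, choose $v \in P$ projecting nontrivially to every $P_i$. Then $C_L(v)=1$ by Lemma \ref{l:reg}(ii), so $H \cap H^v=1$ by Lemma \ref{l:basic}(iv). If $D$ is a line with normal closure $P$, then $H=D$ by Lemma \ref{l:reg}(ii), and a non-normal subgroup of prime order is not bad.

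Let $N$ be the normal closure of $D$. Write $F=N \times W$, where $W$ is the product of $Q$ and the $P_i$ not contained in $N$. In the cases that remain, either $|D|=p$ and $|N|=p^2$, or $|D|=4$ and $|N|=16$. We claim that there is an element $w \in L$ with
\begin{equation}\label{e:w}
D \cap D^w=1 \quad \text{and} \quad N_L(D) \cap N_L(D^w) \cap C_L(W)=1.
\end{equation}

\smallskip

\noindent\emph{Case 1. $|D|=p$ and $|N|=p^2$.}

\smallskip

By Maschke's theorem, $N_L(D)$ fixes a second line $D_1$ of $N$, and we take $D_1$ to be a submodule if $N$ is reducible. Choose $w \in L$ with $D^w \notin \{D,D_1\}$. If $N$ is reducible, any $w \notin N_L(D)$ will do. If $N$ is irreducible, then $w$ exists because $L$ is transitive on the $p+1 \geqs 3$ lines of $N$, by Lemma \ref{l:reg}(i).

An element of $N_L(D) \cap N_L(D^w)$ fixes three lines of $N$, so it is scalar on $N$. If it also centralizes $W$, then it is trivial. This is part of (C4) and (C5) when $d=3$. When $d=4$ we have $p=2$, and the only scalar is $1$.

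\smallskip

\noindent\emph{Case 2. $|D|=4$, $N=P$ has order $16$ and $W=Q$.}

\smallskip

Here $L$ is abelian and contains an element $z$ of order $3$ with $C_P(z)=1$. For $1 \ne u \in P$, the subgroup $\la u,u^z \ra$ is an irreducible $\la z \ra$-module of order $4$. If $D \cap D^z=1$, take $w=z$. Otherwise $D=\la u,u^z \ra$ for some $u$, and we take any $w \notin N_L(D)$. Then $D$ and $D^w$ are distinct irreducible $\la z \ra$-modules, so they meet trivially.

It remains to see that an element $1 \ne y \in C_L(Q)$ cannot normalize $D$. In (C1), $y$ has order $5$ and so acts irreducibly on $P$. In (C2), we may assume that $C_P(y)=A$ and that $y$ acts irreducibly on $[P,y]=B$. If $y$ normalizes $D$, then $[D,y]$ is $1$ or $B$. So $D=A$ or $D=B$, whereas $D$ is core-free. This proves the claim.

\smallskip

Next we observe that $N_L(D)$ is abelian and $L'$ centralizes $W$. This needs checking only in (C4). There $N_L(D)$ acts diagonally on $P=D \times D_1 \times B$, and $W=B \times Q$ is a product of submodules of prime order. It follows that $H' \leqs D \leqs N$.

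By Lemma \ref{l:aff}, there exists $v \in W$ such that $K=H \cap H^{wv}$ centralizes $W$. Since $K$ normalizes both $D$ and $D^{wv}=D^w$, its image in $L$ is trivial by \eqref{e:w}. Therefore $K=K \cap F=D \cap D^w=1$, and $H$ is not bad.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:end}

\begin{proof}[Proof of Theorem \ref{t:main}]
Parts (i) and (ii) follow from Propositions \ref{p:red}, \ref{p:c3}, \ref{p:c4} and \ref{p:suf}.

If $d=1$, then every subgroup of $F$ is normal in $G$. So each core-free subgroup meets $F$ trivially, and $L$ acts by scalars on each Sylow subgroup of $F$. An element $v \in F$ with a nontrivial component in each nontrivial Sylow subgroup has $C_L(v)=1$, and (iii) follows from Lemma \ref{l:basic}(iv).

We turn to the final assertions. Scalars fix every hyperplane, so the first follows from (B). For the others, recall that $L$ acts on $O_r(G)$ through $\mathbb{F}_r^{\times}$ for each prime divisor $r$ of $|Q|$. This settles (C1).

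In (C4), $L$ is transitive on the $p+1 \geqs 3$ lines of $A$, so it is primitive on $A$. Suppose $p$ is odd. Then $|L|_2=(p^2-1)_2$ does not divide $p-1$, so the involution $t$ of Lemma \ref{l:reg}(iii) inverts $A$ and centralizes $B$. By (C4), $t$ acts nontrivially on some $O_r(G) \leqs Q$. Since $t$ is the only involution of $L$, a Sylow $2$-subgroup of $L$ embeds in $\mathbb{F}_r^{\times}$. Hence $8$ divides $r-1$.

In (C5), $p$ is odd because $\mathbb{F}_2G$ has only one module of dimension $1$. The diagonal group $L$ has order $(p-1)^2$ and contains no nontrivial scalars, so $L \cong C_{p-1} \times C_{p-1}$. Thus $L$ contains a Klein four-group, and hence an involution of determinant $1$ on $P$. Its eigenvalues are $-1,-1,1$, so by (C5) it acts nontrivially on some $O_r(G) \leqs Q$. This prime $r$ is odd.
\end{proof}

We finish by showing that (C4) occurs with $p \equiv 1 \pmod 4$.

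\begin{ex}\label{e:p5}
Let $L=\mathbb{F}_{25}^{\times} \cong C_{24}$ act by multiplication on $A=\mathbb{F}_{25}$, trivially on $B=C_5$, and faithfully on $Q=C_{73}$. Put
\[
G=(A \times B \times Q){:}L.
\]
The subgroups $ABL$, $AQL$ and $BQL$ are maximal, and their intersection $L$ is core-free, so $\Phi(G)=1$. Also $E(G)=1$, $F(G)=A \times B \times Q$ and $c(G)=3$, and (A) holds with $p=5$. The members of $X$ are the graphs of the $24$ nonzero linear maps $A \to B$, and $L$ permutes these regularly, so (B) holds. Since $L$ is faithful on $Q$, we have (C4). Hence $\alpha(G)=1$ by Proposition \ref{p:suf}.
\end{ex}

\end{document}
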